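# Exact second-order rates for LDPC key agreement and for degraded wiretap channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wong, Wong and Shea showed that one LDPC syndrome achieves the key capacity of the hard-decision BPSK Gaussian wiretap channel, with weak secrecy. We determine the optimal key length for their one-message architecture up to $O(\log n)$ bits under total-variation secrecy, and attain it with LDPC syndromes. We find the exact $\sqrt n$ term for every fixed amount of feedback, also for soft decisions and for a broad class of finite sources. Each increase in feedback strictly improves this term. Thus interaction is necessary for optimal key agreement, answering a question of Hayashi, Tyagi and Watanabe. The same converse gives the exact second-order rate of the Gaussian wiretap channel.

## 1. Previous results and what is new

In [1], the source sends $X\in\{\pm1\}$. The destination and wiretapper receive
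$$Y=\beta X+\xi,\qquad Z=\alpha\beta X+\xi',\tag{1}$$
where $\alpha,\beta>0$ are fixed and $\xi,\xi'$ are independent standard Gaussians. In the main theorem [1, Theorem 2], the inputs are i.i.d. uniform. The destination keeps $S=\operatorname{sgn}Y$ and publishes one LDPC syndrome. This gives $nC-o(n)$ key bits with $o(n)$ leakage, where $C=I(S;X)-I(S;Z)$. At leakage rate $R_l$, the key rate is $\min\{C+R_l,I(S;X)\}$.

The strongest subsequent results known to me are the following.

* **Structured codes.** Polar codes achieve key capacity with strong secrecy and low complexity [2]. Nested LDPC codes approach the wiretap secrecy capacity with $O(\log^2n)$ leakage [3]. These rates are optimal to first order.
* **Key agreement.** For discrete Markov sources and unlimited interaction, Hayashi, Tyagi and Watanabe [4] proved that the optimal length is $nC+\sqrt{nv}\,\Phi^{-1}(\varepsilon)+O(\log n)$, with $v$ as defined below. They asked whether interaction is necessary [4, Section VII]. The question is recorded as open in [5]. The known one-message bounds [6, 7] do not match this converse.
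* **Wiretap coding.** At error $\varepsilon$ and leakage $\delta$, Yang, Schaefer and Poor [8] placed the $\sqrt n$ coefficient between $\sigma_1\Phi^{-1}(\varepsilon)+\sigma_2\Phi^{-1}(\delta)$ and $\sigma_3\Phi^{-1}(\varepsilon+\delta)$, for channel constants $\sigma_i$. They closed the gap for semi-deterministic channels. Wilde [7] recently gave explicit logarithmic terms in bounds of the former type.

Theorems 1 and 2 give matching bounds for both second-order problems. The main new tool is Lemma 4. It shows that every scheme behaves as if the sender had chosen, without seeing the noise, one threshold separating the wiretapper's information from the receiver's.

## 2. Results

Logarithms are base 2. The standard normal distribution function and density are $\Phi$ and $\varphi$.

Let $S\to R\to Z$ be a Markov chain with kernels $W(r|s)$ and $D(z|r)$, and put $V=WD$. Alice holds $S^n$, Bob holds $R^n$, and the wiretapper holds $Z^n$. For a reference law $Q$, which is $P_R$ unless stated otherwise, define
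$$a(s,r)=\log\frac{W(r|s)}{Q(r)},\qquad b(s,z)=\log\frac{V(z|s)}{QD(z)},$$
$$A=\sum_{i=1}^n a(S_i,R_i),\qquad B=\sum_{i=1}^n b(S_i,Z_i).$$
Set
$$C=\mathbb E[a-b],\quad v=\operatorname{Var}(a-b),\quad \sigma_0^2=\operatorname{Var}\mathbb E[a-b\mid S],\quad \Sigma=\mathbb E\operatorname{Cov}\big((a,b)\mid S\big).$$
The diagonal entries of $\Sigma$ are $\sigma_1^2,\sigma_2^2$.

A finite pair $(W,D)$ is **connected** if, for every $s$, the edges $\{(r,z):W(r|s)D(z|r)>0\}$ form a connected bipartite graph. This holds whenever $D$ has positive entries, and also for cascades of erasure channels.

### Key agreement

We consider three kinds of i.i.d. source.

* **Hard BPSK:** model (1) with $X$ uniform, $R=X$ and $S=\operatorname{sgn}Y$. Alice is the destination.
* **Soft BPSK:** the same with $S=Y$.
* **Finite:** any connected finite source with $\sigma_1\sigma_2>0$.

For BPSK,
$$a=\log(1+\mu X),\qquad b=\log\big(1+\mu\tanh(\alpha\beta Z)\big),\tag{2}$$
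where $\mu=(2\Phi(\beta)-1)S$ in the hard case and $\mu=\tanh(\beta S)$ in the soft case. All moments are finite and $\sigma_1\sigma_2>0$.

In all three cases $\Sigma$ is positive definite. Indeed, suppose $c_1a+c_2b$ is constant given $S$. Connectedness, or full support for BPSK, makes each summand constant given $S$, so $c_1=c_2=0$. In particular $C=I(S;R|Z)>0$, since $C=0$ would force $a=b$.

A protocol uses private randomness and a public transcript $F$. Alice and Bob output $K,\hat K\in\{0,1\}^k$. Its error is
$$\Delta=d_{\rm TV}\big((K,\hat K,F,Z^n),\,(K^*,K^*,F,Z^n)\big),$$
where $K^*$ is uniform and independent of $(F,Z^n)$. An $(\varepsilon',\delta')$-secret key in the sense of [4] has $\Delta\le\varepsilon'+\delta'$.

A protocol has **feedback size $\ell$** if the sequence of all Bob's messages lies in a fixed set of at most $\ell$ sequences. Alice's messages are unrestricted. Thus $\ell=1$ is the one-message case. Let $k_\ell(n,\varepsilon)$ be the largest $k$ attainable with $\Delta\le\varepsilon$.

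Let $G_0\sim N(0,\sigma_0^2)$ and $(G_1,G_2)\sim N(0,\Sigma)$ be independent. Define
$$\psi_\ell(u)=\max_{t_1,\dots,t_\ell\in\mathbb R}\Pr\{\exists j:\ G_2\le t_j\le G_1-u\},$$
and let $L_\ell$ be the unique solution of $\mathbb E\psi_\ell(L_\ell-G_0)=1-\varepsilon$.

**Theorem 1.** Fix $0<\varepsilon<1$ and one of the sources above.

1. For every fixed $\ell\ge1$,
$$k_\ell(n,\varepsilon)=nC+L_\ell\sqrt n+o(\sqrt n).$$
For hard BPSK the remainder is $O(\log n)$.
2. These lengths are attained by LDPC syndromes with check degree $O(\log n)$, followed by a linear hash.
3. We have $L_1<L_2<\cdots$ and $L_\ell\to\sqrt v\,\Phi^{-1}(\varepsilon)$. Hence no bounded amount of feedback attains the interactive optimum of [4].
4. For hard or soft BPSK, the optimum over all permissible strategies of [1], including adaptive inputs and unlimited discussion, is $nC+\sqrt{nv}\,\Phi^{-1}(\varepsilon)+o(\sqrt n)$. The LDPC scheme attains it as $\ell$ grows slowly.

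### Wiretap coding

Now Alice encodes a uniform message $K\in\{0,1\}^k$ into $S^n$ with a randomized encoder. There is no public channel. Let $k^*(n,\varepsilon,\delta)$ be the largest $k$ for which
$$\Pr\{\hat K\ne K\}\le\varepsilon,\qquad d_{\rm TV}(P_{KZ^n},P_KP_{Z^n})\le\delta.$$
We consider three kinds of channel, and compute $C,\sigma_1,\sigma_2$ under the stated input law.

* **Gaussian:** $R=S+\xi/\sqrt{\rho_1}$ and $Z=S+\xi'/\sqrt{\rho_2}$, with $\rho_1>\rho_2>0$ and $\|S^n\|^2\le n$. The input law is $N(0,1)$, so
$$C=\tfrac12\log\frac{1+\rho_1}{1+\rho_2},\qquad \sigma_i^2=\frac{\rho_i(\rho_i+2)}{2(1+\rho_i)^2}\log^2e.$$
* **BPSK Gaussian:** the same channel with inputs $\pm1$ and the uniform input law.
* **Finite:** a connected pair for which $I(S;R)-I(S;Z)$ has a unique maximizer $P^*$, with $\sigma_1\sigma_2>0$ at $P^*$.

Only the two marginal channels matter. In the Gaussian cases we may therefore take $Z$ to be $R$ plus independent Gaussian noise.

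**Theorem 2.** Let $\varepsilon,\delta>0$ and $\varepsilon+\delta<1$. Then
$$k^*(n,\varepsilon,\delta)=nC+L^*\sqrt n+o(\sqrt n),$$
where $L^*$ is the supremum of those $L$ for which some random variable $T\in[-\infty,\infty]$ satisfies
$$\mathbb E\,\Phi\Big(\frac{T+L}{\sigma_1}\Big)\le\varepsilon,\qquad \mathbb E\,\Phi\Big(\frac{-T}{\sigma_2}\Big)\le\delta.\tag{3}$$

For $\varepsilon,\delta<1/2$, put $w_1=\sigma_1/\varphi(\Phi^{-1}(\varepsilon))$ and $w_2=\sigma_2/\varphi(\Phi^{-1}(\delta))$. Then
$$L^*=\sigma_1\Phi^{-1}(\varepsilon)+\sigma_2\Phi^{-1}(\delta)\quad\Longleftrightarrow\quad w_1\varepsilon+w_2\delta\le\min(w_1,w_2).\tag{4}$$
Otherwise $L^*$ is strictly larger.

For $\varepsilon=\delta$, the condition in (4) reads $\varepsilon\le\min(\sigma_1,\sigma_2)/(\sigma_1+\sigma_2)$.

## 3. The threshold lemma

This section applies to every source and channel above. For finite wiretap channels we take $Q=\hat P W$, where $\hat P$ is the type of $S^n$. Otherwise $Q$ is fixed. Thus $Q$ takes $q\le n^{O(1)}$ values. In the finite cases, $QD(z)\ge c/n$ whenever $V(z|S_i)>0$ for some $i$, where $c>0$ is a constant.

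For a sequence $s$, define the unnormalized measure
$$\tilde P_s(r,z)=\prod_i W(r_i|s_i)\tilde D(z_i|r_i),\qquad \tilde D(z|r)=D(z|r)+\frac{QD(z)}n,$$
restricted to the supports of $W^n(\cdot|s)$ and $V^n(\cdot|s)$. It dominates the true conditional law of $(R^n,Z^n)$.

The next lemma is a form of reverse hypercontractivity [9]. Its finite case uses the coupling formulation of [10]. Reverse hypercontractivity was used for converses with non-sharp $\sqrt n$ terms in [11].

**Lemma 3.** There is $\Lambda=O(\log^2n)$, independent of $s$, such that
$$W^n(\mathcal E_1|s)\ge\tfrac1n,\quad V^n(\mathcal E_2|s)\ge\tfrac1n\quad\Longrightarrow\quad\tilde P_s(\mathcal E_1\times\mathcal E_2)\ge2^{-\Lambda}.$$
In all cases with Gaussian noise, $\Lambda=O(\log n)$.

*Proof for Gaussian noise.* Condition on $S^n=s$. Write $Z^n=R'+\tau\xi^n$, where $\tau>0$ is constant and $\xi^n$ is standard Gaussian and independent of $(R^n,R')$. For wiretap coding take $R'=R^n$. For model (1), take $R'$ to be $\alpha\beta X^n$ plus Gaussian noise of variance $1/2$.

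The coordinates of $R'$ are independent. Up to translation, each is a fixed Gaussian convolved with a law on a fixed bounded interval. Such a law satisfies a log-Sobolev inequality whose constant depends only on the interval and the Gaussian variance [12]. By tensorization and Herbst's argument, every $1/\tau$-Lipschitz function $f$ satisfies
$$\Pr\{|f(R')-\mathbb Ef(R')|>u\}\le2e^{-cu^2},\tag{5}$$
with $c>0$ independent of $n$ and $s$.

If $\mathcal E_2$ has full measure there is nothing to prove. Otherwise put $f(x)=\Phi^{-1}(\Pr\{x+\tau\xi^n\in\mathcal E_2\})$. The Neyman–Pearson lemma for two shifted Gaussians shows that $f$ is $1/\tau$-Lipschitz.

Since $\mathbb E\Phi(f(R'))\ge1/n$, with probability at least $1/(2n)$ we have $f(R')\ge\Phi^{-1}(1/(2n))\ge-\sqrt{2\ln n}$. By (5), $\mathbb Ef(R')\ge-O(\sqrt{\log n})$. Applying (5) again, $f(R')\ge-c'\sqrt{\log n}$ with probability at least $1-1/(2n)$. Therefore
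$$\Pr\{R^n\in\mathcal E_1,\ Z^n\in\mathcal E_2\}\ge\frac1{2n}\Phi\big(-c'\sqrt{\log n}\big)=n^{-O(1)}.$$

*Proof for finite alphabets.* Consider one coordinate $i$. Let $P$ be its true joint law, $W_i,V_i$ its marginals, and $\tilde P\ge P$ its factor of $\tilde P_s$. We claim that any laws $\mu\ll W_i$ and $\nu\ll V_i$ have a coupling $\pi$ with
$$\mathrm{KL}(\pi\|\tilde P)\le c_n\big[\mathrm{KL}(\mu\|W_i)+\mathrm{KL}(\nu\|V_i)\big],\qquad c_n=O(\log n).\tag{6}$$
Here $\mathrm{KL}(\pi\|\tilde P)=\sum\pi\log(\pi/\tilde P)$.

Put $x=\|\mu-W_i\|_1+\|\nu-V_i\|_1$. Solving from the leaves of a spanning tree gives a signed measure on the support of $P$ with marginals $\mu-W_i$ and $\nu-V_i$, and with norm $O(x)$. If $x$ is below a small constant, adding it to $P$ gives a coupling with $\mathrm{KL}(\pi\|\tilde P)\le\mathrm{KL}(\pi\|P)=O(x^2)$.

Otherwise take $\pi=\mu\otimes\nu$. Since $\tilde P=\Omega(n^{-2})$ on the product of the supports, $\mathrm{KL}(\pi\|\tilde P)\le O(\log n)=O(x^2\log n)$. Pinsker's inequality now gives (6).

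Next let $\mu=W^n(\cdot|s,\mathcal E_1)$ and $\nu=V^n(\cdot|s,\mathcal E_2)$. Couple them one coordinate at a time, applying (6) to $\mu(\cdot|r^{i-1})$ and $\nu(\cdot|z^{i-1})$. The resulting coupling $\pi$ is supported on $\mathcal E_1\times\mathcal E_2$. Jensen's inequality and the chain rule give
$$-\log\tilde P_s(\mathcal E_1\times\mathcal E_2)\le\mathrm{KL}(\pi\|\tilde P_s)\le2c_n\log n.\qquad\blacksquare$$

Consider now the following experiment. A random element $\omega$ determines $S^n$, a key $K\in\{0,1\}^k$, a message $F$ and Bob's randomness $U$. Given $\omega$, the pair $(R^n,Z^n)$ is generated by the memoryless channels from $S^n$. We assume that $U$ is independent of $(K,F,Z^n)$. Bob outputs $\hat K=\mathrm{dec}(F,U,R^n)$.

Call a key value $\kappa$ **light** at $(F,Z^n)$ if $\Pr\{K=\kappa\mid F,Z^n\}\le n2^{-k}$. At most $2^k/n$ values are not light. Hence an independent uniform key is light with probability at least $1-1/n$.

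**Lemma 4 (threshold lemma).** Put $\gamma=\Lambda+\log(2eqn^2)$. There is a function $M(\omega)\in\mathbb Z\cup\{-\infty\}$ such that
$$\Pr\{K\text{ light},\ B>M\}\le\frac1n,\qquad \Pr\{\hat K=K,\ A<M+k-\gamma\}\le\frac2n.$$

*Proof.* We begin with a change of measure in the spirit of [13]. Put $\tilde Q(r|z)=Q(r)\tilde D(z|r)/QD(z)$, taken to be zero if $QD(z)=0$. Its total mass in $r$ is at most $1+1/n$. On the supports,
$$W(r|s)\tilde D(z|r)=2^{a(s,r)-b(s,z)}\,V(z|s)\,\tilde Q(r|z).$$
Define
$$p(\omega)=\tilde P_{S^n}\{\hat K=K,\ K\text{ light},\ A-B\le k-\gamma+1\}.$$
The identity gives
$$\mathbb Ep(\omega)\le2^{k-\gamma+1}\sum_Q\mathbb E\int\mathbf 1\{\mathrm{dec}(F,U,r)=K,\ K\text{ light}\}\,\tilde Q^n(dr|Z^n).$$
For fixed $r$, the indicator has conditional expectation at most $n2^{-k}$ given $(F,U,Z^n)$. Also $\tilde Q^n$ has mass at most $e$. Hence $\mathbb Ep(\omega)\le2eqn2^{-\gamma}=2^{-\Lambda}/n$, and
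$$\Pr\{p(\omega)\ge2^{-\Lambda}\}\le1/n.\tag{7}$$

Let $M(\omega)$ be the largest integer $t$ such that
$$\Pr\{K\text{ light},\ B>t-1\mid\omega\}\ge1/n,$$
and put $M=-\infty$ if there is none. The first assertion follows from maximality, or from continuity of measure when $M=-\infty$.

The event in the second assertion is empty when $M=-\infty$. So fix $\omega$ with $M$ finite, and consider
$$\mathcal E_1=\{r:\hat K=K,\ A<M+k-\gamma\},\qquad\mathcal E_2=\{z:K\text{ light},\ B>M-1\}.$$
With $\omega$ fixed, the first condition involves only $r$ and the second only $z$. The set $\mathcal E_2$ has conditional probability at least $1/n$, and $A-B<k-\gamma+1$ on $\mathcal E_1\times\mathcal E_2$.

If $\mathcal E_1$ also has conditional probability at least $1/n$, Lemma 3 gives $p(\omega)\ge2^{-\Lambda}$. By (7), such $\omega$ have total probability at most $1/n$. The remaining $\omega$ contribute at most $1/n$. $\blacksquare$

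## 4. Proof of Theorem 1

Fix $\ell$ and define
$$\Psi_n(x)=\mathbb E\max_{t\in\mathbb Z^\ell}\Pr\{\exists j:\ B\le t_j\le A-x\mid S^n\}.\tag{8}$$
The maxima here and in $\psi_\ell$ exist, because a threshold tending to $\pm\infty$ contributes nothing in the limit.

Let $\Delta^*$ be the infimum error for $k$ key bits and feedback size $\ell$. We prove that, for some $g=O(\log n)$,
$$\Psi_n(k+g)-O(1/n)\ \le\ 1-\Delta^*\ \le\ \Psi_n(k-\gamma)+O(1/n).\tag{9}$$

### 4.1 Converse

Let $\omega$ consist of $S^n$ and both parties' randomness. Number Bob's possible message sequences $1,\dots,\ell$. Let $K_j,F_j$ be the key and transcript produced when Alice is fed sequence $j$. They depend only on $S^n$ and her randomness. Let $\hat K_j$ be Bob's output on $F_j$, defined arbitrarily if that transcript is inconsistent with his view.

Lemma 4 applies to each of these $\ell$ experiments and gives thresholds $M_j(\omega)$. The actual transcript determines an index $j$, and for this index $(K,\hat K,F)=(K_j,\hat K_j,F_j)$.

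Consider the event that the two keys agree and are light for experiment $j$. Its probability is at least $1-1/n$ under the ideal law, so at least $1-\Delta-1/n$ under the actual law. A union bound gives
$$1-\Delta\le\Pr\{\exists j:\ B\le M_j\le A-k+\gamma\}+\frac{3\ell+1}n.$$
Given $\omega$, the $M_j$ are constants and the law of $(A,B)$ depends only on $S^n$. This proves the upper bound in (9).

### 4.2 LDPC achievability

We combine incremental syndromes, as in [4], with the usual low-weight/high-weight analysis of LDPC codes [14] and the leftover hash argument [15].

**Binary representation.** Represent $S^n$ by $\bar S\in\mathbb F_2^N$. For finite $S$, encode each letter injectively. For soft BPSK, first quantize into intervals of length $n^{-2}$ covering $[-n,n]$, plus one overflow cell. Then $N=n\lceil\log(2n^3+1)\rceil$.

Put $h=-\log P(\bar S)$, $h_R=-\log P(\bar S|R^n)$ and $h_Z=-\log P(\bar S|Z^n)$. For a constant $\eta\in(0,1)$, with probability $1-O(1/n)$,
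$$h_R\ge\eta N,\qquad h_Z\le2N,\qquad |h-h_R-A|\le1,\qquad|h-h_Z-B|\le1.\tag{10}$$

To check this, note that the second condition fails with probability at most $2^{-N}$. For finite $S$, the last two differences vanish. The first condition then follows from Chebyshev's inequality, since $\sigma_1>0$ implies $H(S|R)>0$.

For soft BPSK and large $n$, each cell has probability at most $n^{-2}$ given $R$. So $h_R\ge2n\log n\ge N/2$. By (2), $a$ and $b$ are $(2\beta\log e)$-Lipschitz in $s$. The quantized likelihood ratios are averages of $2^a$ and $2^b$ over a cell. Thus the last two differences are $O(1/n)$ unless overflow occurs, which has probability $o(1/n)$.

**The code.** Let $\mathsf H$ have $2N$ independent rows. Each row is the sum of $d$ independent uniform unit vectors in $\mathbb F_2^N$, where $d$ is odd. Write $\mathsf H_m$ for the first $m$ rows. For $x$ of weight $w$,
$$\Pr\{\mathsf H_mx=0\}=\Big(\frac{1+(1-2w/N)^d}2\Big)^m\le\Big(\frac{1+e^{-2dw/N}}2\Big)^m.$$
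Choose a constant $\theta>0$ with $\sum_{w<\theta N}\binom Nw\le e^{\eta N/8}$. Then choose $d=O(\log N)$ with $d\ge\max\{4\ln N/\eta,\ \ln(2N)/(2\theta)\}$. For $w\ge\theta N$ and $m\le2N$,
$$\Pr\{\mathsf H_mx=0\}\le e\,2^{-m}.\tag{11}$$
Since $(1+e^{-y})/2\le e^{-\min(y,1)/4}$ for $y\geq0$, the probability that $\ker\mathsf H_{\lceil\eta N\rceil}$ contains a nonzero word of weight below $\theta N$ is at most
$$\sum_{1\le w<\theta N}\binom Nw\big(e^{-\eta dw/2}+e^{-\eta N/4}\big)=O(1/N).\tag{12}$$

**The protocol.** Let $\mathsf J$ be an independent uniform $k\times N$ binary matrix. Both matrices are public. Put $g=(2\ell+4)\log N+3$.

Alice chooses thresholds attaining the inner maximum in $\Psi_n(k+g)$ and computes
$$m_j=\lceil h-t_j-k-g+1+2\log N\rceil.$$
She clips these integers to $[\lceil\eta N\rceil,2N]$, sorts them increasingly and announces them.

At stage $j$ she reveals $\mathsf H_{m_j}\bar S$. Bob searches for a word with this syndrome in the list
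$$\{x:P(x|R^n)\ge N^22^{-m_j}\},$$
which has at most $2^{m_j}/N^2$ elements. After each of the first $\ell-1$ stages, he says "stop" if he finds one and "continue" otherwise. The feedback size is therefore $\ell$. Alice's key is $\mathsf J\bar S$. Bob applies $\mathsf J$ to the word he found, or outputs zero if he found none.

By (11) and (12), a wrong word matches at some stage with probability $O(1/N)$.

**The error.** Let $\mathcal G$ be the event that (10) holds and $B\le t_j\le A-k-g$ for some $j$. Then $\Pr(\mathcal G)\ge\Psi_n(k+g)-O(1/n)$. On $\mathcal G$, the corresponding length $m$ satisfies
$$h_R+2\log N\le m\le h_Z-k-(2\ell+2)\log N,\tag{13}$$
so it is unaffected by clipping.

Let $j_*$ be the first stage satisfying the left inequality, and write $m_*=m_{j_*}$. It also satisfies the right inequality. If no wrong word matches, Bob recovers $\bar S$ at stage $j_*$. Changing the outcome with probability $O(1/N)$, we may assume that this always happens on $\mathcal G$.

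The event $\mathcal G$ and the label $(m_1,\dots,m_\ell,j_*)$ do not depend on $\mathsf H,\mathsf J$. Fix $\mathsf H$, $Z^n=z$ and a label value $\lambda$. By (13),
$$p(x):=\Pr\{\bar S=x,\ \mathcal G,\ \text{label}=\lambda\mid Z^n=z\}\le2^{-m_*-k}N^{-2\ell-2}.$$
Let $p(u,\kappa)$ be the image of $p$ under $x\mapsto(\mathsf H_{m_*}x,\mathsf Jx)$, and let $p(u)$ be its first marginal. Distinct words collide under $\mathsf J$ with probability $2^{-k}$. Expanding the square and applying Cauchy–Schwarz gives
$$\mathbb E_{\mathsf J}\sum_{u,\kappa}|p(u,\kappa)-2^{-k}p(u)|\le\Big(2^{m_*+k}\sum_xp(x)^2\Big)^{1/2}\le N^{-\ell-1}.$$

Split both the actual and the ideal law according to $\mathcal G$ and the label. There are at most $\ell(2N)^\ell$ labels, so the parts on $\mathcal G$ contribute $O(1/N)$ to $\Delta$. The two parts on $\mathcal G^c$ have the same mass and contribute at most $\Pr(\mathcal G^c)$. This proves the lower bound in (9).

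Because the matrices are public, the error is the average of the errors for fixed matrices. Some fixed pair therefore does at least as well.

### 4.3 The Gaussian limit

Let $\bar A,\bar B$ be the conditional means given $S^n$, and put $\zeta_n=(\bar A-\bar B-nC)/\sqrt n$. Then $\zeta_n$ converges in law to $G_0$.

By the strong law and Lyapunov's central limit theorem, the conditional law of $(A-\bar A,B-\bar B)/\sqrt n$ converges almost surely to $N(0,\Sigma)$. The convergence is uniform over quadrants. By inclusion–exclusion, it is uniform over the unions of $\ell$ quadrants appearing in (8).

The rescaled integer thresholds have spacing $n^{-1/2}$. Hence the inner maximum in (8), at $x=nC+L\sqrt n$, equals $\psi_\ell(L-\zeta_n)+o(1)$ uniformly in $L$. Since $\psi_\ell$ is bounded and Lipschitz,
$$\Psi_n\big(nC+L\sqrt n+o(\sqrt n)\big)\longrightarrow\mathbb E\psi_\ell(L-G_0).\tag{14}$$

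The density of $(G_1,G_2)$ is everywhere positive. This has three consequences.

* Adding a new threshold strictly increases the probability, because $[G_2,G_1-u]$ can be a short interval containing only that threshold. Thus $\psi_{\ell-1}<\psi_\ell$, where $\psi_0=0$.
* Let $t$ be the least threshold in a maximizer at $u$. Lowering $u$ by $y>0$ adds the event
$$\{G_2\le t,\ \ t+u-y\le G_1<t+u\}.\tag{15}$$
So $\psi_\ell$ is strictly decreasing. Its limits are $1$ and $0$, and $L_\ell$ is well defined.
* Taking the first $\ell$ rationals as thresholds shows that $\psi_\ell(u)\uparrow\Pr\{G_1-G_2\ge u\}$.

Also $\operatorname{Var}(G_0+G_1-G_2)=v$. Together with (9) and (14), these facts prove parts 1–3 with remainder $o(\sqrt n)$.

For hard BPSK, symmetry makes $(a,b)$ independent of $S$. Thus $G_0=0$, and the bivariate Berry–Esseen theorem gives
$$\Psi_n(nC+L\sqrt n)=\psi_\ell(L)+O(n^{-1/2})$$
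uniformly in $L$. For $u$ in a compact set, the maximizing thresholds stay bounded, since otherwise a limit would contradict $\psi_{\ell-1}<\psi_\ell$. The event (15) therefore has probability $\Omega(y)$ for $0<y\le1$. Since $g,\gamma=O(\log n)$, inverting (9) gives the remainder $O(\log n)$.

### 4.4 Arbitrary permissible strategies

The lower bound in part 4 follows from parts 2 and 3 by a diagonal argument. For the upper bound we adapt the conditional-independence converse of [13, 16].

Run the given strategy on the auxiliary channel $x\mapsto D(z|x)P_{S|Z}(s|z)$, where $P_{S|Z}$ is computed for uniform input. The log-likelihood ratio of the actual run to the auxiliary run is $A-B$. By sign symmetry, its increments have the same law for both inputs. Under the actual law they are therefore i.i.d. with mean $C$ and variance $v$, even for adaptive inputs.

At fixed $(F,Z^n)$, the auxiliary density is a function of the source's randomness times a function of $S^n$ and the destination's randomness. So the two keys are conditionally independent under the auxiliary law. Define lightness using this law. The event "$\hat K=K$ and $K$ is light" has auxiliary probability at most $n2^{-k}$ and actual probability at least $1-\Delta-1/n$. Changing measure gives
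$$1-\Delta\le\Pr\{A-B>k-2\log n\}+2/n.$$
The central limit theorem completes the proof. $\blacksquare$

**Positive leakage rates.** The construction also recovers the relaxed rates of [1]. For hard BPSK, use one syndrome of length $nH(S|R)+n^{2/3}$ and take $k=nC-3n^{2/3}$, rounded to integers. Then (13) holds with probability tending to one.

Append $\lfloor n\min\{R_l,I(S;Z)\}\rfloor$ uniform rows to $\mathsf J$. The hash estimate with $Z^n$ omitted shows that the longer key is asymptotically uniform and independent of $F$. Its leakage is at most the number of appended bits plus $o(n)$. Its rate tends to $\min\{C+R_l,I(S;X)\}$.

## 5. Proof of Theorem 2

A constant $T$ shows that $L^*\ge L^\circ:=\sigma_1\Phi^{-1}(\varepsilon)+\sigma_2\Phi^{-1}(\delta)$. The two integrands in (3) sum to at least $\Phi(L/(\sigma_1+\sigma_2))$, so $L^*$ is finite. They sum to $1$ at $T=\pm\infty$, so every feasible $T$ is finite with positive probability.

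### 5.1 Converse

Suppose codes with $k\ge nC+L'\sqrt n$ exist for infinitely many $n$, and fix $L<L'$. Apply Lemma 4 with $\omega=(K,S^n,U)$ and no public message. Secrecy gives $\Pr\{K\text{ not light}\}\le\delta+1/n$. Hence, for large $n$,
$$\Pr\{A<M+nC+L\sqrt n\}\le\varepsilon+\frac2n,\qquad\Pr\{B>M\}\le\delta+\frac2n.\tag{16}$$

Let $\bar A,\bar B$ be the conditional means given $\omega$, and put $\Gamma=nC-\bar A+\bar B$. We need two facts, uniformly over inputs.

1. $\Gamma\ge0$, and both conditional variances are $O(n)$.
2. If $\Gamma\le n^{3/4}$, the conditional distribution functions of $(A-\bar A)/(\sigma_1\sqrt n)$ and $(B-\bar B)/(\sigma_2\sqrt n)$ are within $o(1)$ of $\Phi$.

For BPSK, these follow from symmetry and the central limit theorem, with $\Gamma=0$.

For the Gaussian channel, direct calculation gives
$$\Gamma=\frac{\log e}2\Big(\frac{\rho_1}{1+\rho_1}-\frac{\rho_2}{1+\rho_2}\Big)\big(n-\|S^n\|^2\big).$$
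By rotational invariance, the laws of $A$ and $B$ can be computed with all input coordinates equal. The summands are then i.i.d. with uniformly bounded third moments. If $\Gamma\le n^{3/4}$, the input power tends to $1$, and Berry–Esseen applies.

For finite channels, $\Gamma/n$ is the deficit of $I(S;R)-I(S;Z)$ at the type $\hat P$. By uniqueness and compactness, $\Gamma\le n^{3/4}$ forces $\hat P\to P^*$. On the supports, $|a|,|b|\le O(1)+\log(1/\hat P(s))$. Since $p|\log p|^3\to0$ as $p\to0$, the averaged third moments are bounded and the averaged variances are continuous in $\hat P$. Berry–Esseen again applies.

Now put $T=(M-\bar B)/\sqrt n$, a function of $\omega$. Then
$$M+nC+L\sqrt n=\bar A+\Gamma+(T+L)\sqrt n.$$
If $\Gamma\le n^{3/4}$, the conditional probabilities of the events in (16) are at least
$$\Phi\big((T+L)/\sigma_1\big)-o(1)\quad\text{and}\quad\Phi(-T/\sigma_2)-o(1).\tag{17}$$

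If $\Gamma>n^{3/4}$, use Chebyshev's inequality. When $T<-n^{1/8}$, the second event has conditional probability $1-o(1)$, and we reset $T=-\infty$. Otherwise the first has conditional probability $1-o(1)$, and we reset $T=+\infty$. The bounds (17) now hold for every $\omega$.

Averaging shows that (3) holds up to $o(1)$. Probability laws on $[-\infty,\infty]$ form a weakly compact set, and both integrands are continuous. A subsequential limit satisfies (3) exactly. Hence $L\le L^*$, and so $L'\le L^*$.

### 5.2 Achievability

We use this consequence of the one-shot theorem in [8, Section III-B]. For any input law supported on a set $\mathcal A$ of admissible sequences, and any positive integer $j$, there is a code with $k$ uniform message bits such that
$$\text{error}\le\Pr\{\imath(S^n;R^n)\le k+j+\log n\}+1/n,$$
$$\text{leakage}\le\sup_{s\in\mathcal A}\Pr\{B\ge j-2\log n\mid S^n=s\}+1/n.$$
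Here $\imath$ is the information density under that input law.

Take the uniform law on the power sphere, on $\{\pm1\}^n$, or on a type class within $O(1/n)$ of $P^*$ with the same support. The output density at Bob is at most $n^{O(1)}Q^n$. For the sphere this is [17, Lemma 61]. For a type class it follows from the usual lower bound on its probability. Hence $\imath\ge A-O(\log n)$.

For real $t,L$, choose $j=\lfloor nI(S;Z)+t\sqrt n\rfloor$ and $k=\lfloor nC+L\sqrt n\rfloor$. The error and leakage are at most
$$\Phi\big((t+L)/\sigma_1\big)+o(1)\quad\text{and}\quad\Phi(-t/\sigma_2)+o(1).$$

Given $L<L^*$, choose $L'>L$ and $T$ satisfying (3) at $L'$. By Carathéodory's theorem, we may assume that $T$ takes at most three values. Replacing $T$ by $T+(L'-L)/2$ makes both inequalities strict at $L$. Infinite values can then be replaced by finite ones of large magnitude.

Alice draws $T$ independently of $K$ and uses the corresponding code. She identifies it in a prefix of $\lceil n^{1/4}\rceil$ symbols, which Bob decodes with error $o(1)$. The error and leakage are at most their averages over $T$ plus $o(1)$, even if the wiretapper is given $T$. The prefix costs $o(\sqrt n)$ message bits. This proves the expansion.

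### 5.3 The closed form

Let $\varepsilon,\delta<1/2$, and put
$$\Theta(t)=w_1\Phi\big((t+L^\circ)/\sigma_1\big)+w_2\Phi(-t/\sigma_2),\qquad t_0=-\sigma_2\Phi^{-1}(\delta).$$
Comparing the logarithms of the two Gaussian densities shows that $\Theta'$ has the sign of a polynomial of degree at most two. This polynomial vanishes at $t_0$, with slope $-\Phi^{-1}(\varepsilon)/\sigma_1-\Phi^{-1}(\delta)/\sigma_2>0$. Thus $t_0$ is the only finite local minimum, and
$$\min_{[-\infty,\infty]}\Theta=\min\{w_1\varepsilon+w_2\delta,\ w_1,\ w_2\}.$$

If some $L>L^\circ$ were feasible, then $\mathbb E\Theta(T)<w_1\varepsilon+w_2\delta$, because $T$ is finite with positive probability. The condition in (4) rules this out.

Conversely, suppose $w_1\varepsilon+w_2\delta>w_1$. Placing mass $\lambda$ at $T=+\infty$ and the rest at one finite point attains
$$L=\sigma_1\Phi^{-1}\Big(\frac{\varepsilon-\lambda}{1-\lambda}\Big)+\sigma_2\Phi^{-1}\Big(\frac{\delta}{1-\lambda}\Big).$$
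Its derivative at $\lambda=0$ is $w_1\varepsilon+w_2\delta-w_1>0$, so $L^*>L^\circ$. If $w_1\varepsilon+w_2\delta>w_2$, use $T=-\infty$ symmetrically. $\blacksquare$

## 6. Scope

Like the maximum-likelihood decoder in [1, Theorem 2], our decoder is not claimed to be efficient. Our check degrees grow logarithmically. For BPSK key agreement, the bounded-feedback converse assumes i.i.d. uniform inputs, as in the scheme of [1]. Part 4 of Theorem 1 and all of Theorem 2 allow arbitrary admissible inputs. No claim is made for disconnected finite pairs.
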